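\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\vr}{^{\langle r\rangle}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\psum}{\sideset{}{'}\sum}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Bounds for the Veronese Construction]{Sharp Bounds for the Veronese Construction beyond the Cohen-Macaulay Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker proved that the $h$-polynomial of the $r$th Veronese subalgebra of a standard graded algebra is real rooted for large $r$. We make their theorem effective without any sign condition on the $h$-vector. For a reduced equidimensional algebra of dimension $d\geq 10$ and regularity at most $m$ we show that $r\geq (d-2)(m+1)+2$ suffices, whatever the degree and the embedding dimension. This is the exact threshold for $2\leq m\leq d-2$, and it is asymptotically exact as $d\to\infty$, uniformly in $m\geq2$. If either hypothesis on the algebra is dropped, there is no bound in terms of $d$ and $m$. For edgewise subdivisions of pure simplicial complexes of dimension $d-1\geq 14$ the exact threshold is $(d-1)^2$.
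\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Consider a real rational formal power series and its $r$th Veronese series,
$$f(t)=\sum_{u\geq0}a_ut^u=\frac{h(t)}{(1-t)^d},\qquad f\vr(t)=\sum_{u\geq0}a_{ru}t^u=\frac{h\vr(t)}{(1-t)^d}.$$
We ask how large $r$ must be for the polynomial $h\vr(t)=\sum_i h_i\vr t^i$ to be real rooted, when $h(t)$ may have negative coefficients. We assume $d\geq3$ throughout.

The question comes from commutative algebra. If $f(t)=\Hilb(A,t)$ is the Hilbert series of a $d$-dimensional standard graded algebra $A$ over a field $\kk$, then $f\vr(t)$ is the Hilbert series of $A\vr=\bigoplus_u A_{ru}$. Brenti and Welker \cite[Theorem 1.4 and Corollary 1.6]{BW} showed that $h\vr(t)$ is real rooted, with $h_0\vr,\ldots,h_{d-1}\vr>0$, once $r$ exceeds an unspecified number depending on $A$. One of their models was the Koszul property of high Veronese subalgebras, for which there is a bound in terms of the Castelnuovo-Mumford regularity \cite{ERT}.

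The later bounds for real-rootedness that we know of all require $h(t)$ to have nonnegative coefficients. Under this hypothesis Beck and Stapledon \cite{BS} found that the threshold is uniform, and Higashitani \cite{Hig} gave an explicit bound for log-concavity in the case of lattice polytopes. Jochemko \cite{Joc} then proved that $r\geq\deg h$ suffices for real-rootedness and that this is optimal; see also Zhang \cite{Zha}. For Cohen-Macaulay algebras her bound reads $r\geq\reg A$. There are related results for subdivisions of complexes with nonnegative $h$-vector \cite{Ath,HS} and for lattice polytopes of large width \cite{Nil}. We remove the sign hypothesis. Our results also show that without it Jochemko's bound fails by a factor of about $d$.

We say that $h\vr(t)$ \emph{has property $(*)$} if
\begin{itemize}
\item[(i)] $h_i\vr>0$ for $0\leq i\leq d-1$ and $h_i\vr=0$ for $i>d$;
\item[(ii)] all zeros of $h\vr(t)$ are real and simple, and at least $d-1$ of them are negative.
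\end{itemize}
In this case $(h_0\vr,\ldots,h_d\vr)$ is log-concave and unimodal. The first result has the same hypotheses on $f(t)$ as \cite[Theorem 1.4]{BW}. In particular it applies to all standard graded algebras, for which the $e_j$ are the Hilbert coefficients.

\begin{theorem}\label{series}
Let $h(t)=\sum_{j\geq0}e_j(t-1)^j$ be a real polynomial of degree $s$ with $h(0)=1$ and $e_0>0$. Choose $\beta\geq1$ such that $e_0\beta^{d-1}\geq1$ and $|e_j|\leq e_0\beta^j$ for $1\leq j\leq d-1$. Then $h\vr(t)$ has property $(*)$ for all $r\geq\max(10d\beta,\,s-d+1)$.
\end{theorem}

Our main result is that for reduced equidimensional algebras the dimension and the regularity alone control the threshold. Recall that $\reg A=\max\{i+u: H^i_{A_+}(A)_u\neq0\}$.

\begin{theorem}\label{main}
Let $A$ be a reduced equidimensional standard graded $\kk$-algebra of dimension $d$ with $\reg A\leq m$, where $m\geq1$. Set $D=\max(d,10)$. Then the numerator $h\vr(t)$ of $\Hilb(A\vr,t)$ has property $(*)$ for all
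$$r\geq (D-2)(m+1)+2.$$
\end{theorem}

Let $R(d,m)$ be the least $R$ such that $h\vr(t)$ is real rooted for all $r\geq R$ and all algebras as in Theorem \ref{main}, over all fields.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] If $d\geq10$ and $2\leq m\leq d-2$, then $$R(d,m)=(d-2)(m+1)+2.$$
\item[(ii)] If $d\geq40$ and $d-1\leq m\leq 2^{d-2}/d^3$, then $$R(d,m)=(d-2)(m+1)+1.$$
\item[(iii)] If $d\geq16$ and $m\geq2$, then $R(d,m)>(d-2)(m+1)+1-md^3/2^{d-2}$.
\end{itemize}
\end{theorem}

Outside the ranges in (i) and (ii) we do not determine $R(d,m)$ exactly. The remarks in Section \ref{secsharp} show that in Theorem \ref{main} neither hypothesis on $A$ can be omitted and $10$ cannot be replaced by $9$. They also show that the order $d\beta$ in Theorem \ref{series} is optimal.

For Stanley-Reisner rings the method gives an exact bound in terms of the dimension only.

\begin{theorem}\label{complexes}
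Let $\Delta$ be a pure simplicial complex of dimension $d-1$, where $d\geq10$. Then for all $r\geq(d-1)^2$ the $h$-polynomial of the $r$th edgewise subdivision of $\Delta$ has property $(*)$. For every $d\geq15$ there is such a $\Delta$ for which this polynomial is not real rooted when $r=(d-1)^2-1$.
\end{theorem}

\section{Proof of Theorem \ref{series}}\label{secseries}

All our upper bounds come from $d-1$ explicit points at which $f\vr$ alternates in sign. We write $n=d-1$ and $D=\max(d,10)$. For integers $x,j$ we set $\binom xj=0$ unless $0\leq j\leq x$.

If $\deg h\vr\leq d$, define numbers $p_i=p_i(f)$ by the expansion at infinity
$$(-1)^df\vr(t)=\sum_{i\geq0}p_it^{-i},\qquad |t|>1.$$
Multiplication by $(t-1)^d$ gives
\begin{equation}\label{top}
h_d\vr=p_0,\qquad h_{d-1}\vr=p_1-dp_0,\qquad h_{d-2}\vr=p_2-dp_1+\tbinom d2p_0.
\end{equation}
For a polynomial $P$ the rational functions $\sum_{i\geq1}P(i)t^i$ and $-\sum_{i\leq0}P(i)t^i$ coincide. Hence for $0\leq u\leq r$ and $j\geq0$ we have
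\begin{equation}\label{infinity}
(-1)^{j+1}\Big(\frac{t^u}{(1-t)^{j+1}}\Big)\vr=\sum_{i\geq0}\binom{ri+u-1}{j}t^{-i}.
\end{equation}

\begin{lemma}\label{signs}
Suppose that $\deg h\vr\leq d$, $f(0)>0$ and $p_1(f)>0$. If there are $0<\tau_1<\cdots<\tau_n$ with $(-1)^lf\vr(-\tau_l)>0$ for all $l$, then $h\vr(t)$ has property $(*)$.
\end{lemma}

\begin{proof}
Put $\tau_0=0$. Each of the $n$ intervals $(-\tau_l,-\tau_{l-1})$ contains an odd number of zeros, counted with multiplicity, and hence exactly one. A remaining zero is real and lies outside these intervals. So $h\vr(t)=(1+ct)\sum_{i=0}^ng_it^i$ with a positive log-concave sequence $(g_i)$. If $c\geq0$ we are done. If $c<0$ then $p_0<0$, so $h_n\vr>0$ by \eqref{top}. As $h_i\vr/g_{i-1}=g_i/g_{i-1}+c$ is nonincreasing in $i$, the earlier coefficients are positive too.
\end{proof}

In the rest of this section and in Section \ref{secmain} we assume $r\geq2D-2$. Thus $r\geq18$ and $r\geq9d/5$.

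The first point is $\tau_1=2^{-n-3}$. From $\binom{ri+n}n\leq i^n\binom{r+n}n\leq2^{n(i-1)}\binom{r+n}n$ we get
\begin{equation}\label{firsttail}
\sum_{i=2,4,\ldots}\binom{ri+n}n\tau_1^i\leq\frac8{63}\binom{r+n}n\tau_1.
\end{equation}

The last point $\tau_n$ will be chosen in each application. Put
$$\varphi_y=\frac{2r-y}{r-y},\qquad N=\binom{r-1}n,\qquad M=\frac1N\binom{2r-1}n=\varphi_1\cdots\varphi_n>2^n.$$
For $x\geq r>y$ the quotient $(x+r-y)/(x-y)$ exceeds $1$, increases with $y$ and decreases with $x$. Therefore
\begin{equation}\label{ratio}
\binom{x+r+u-1}j\leq M\binom{x+u-1}j\qquad(x\geq r,\ u\geq0,\ 0\leq j\leq n),
\end{equation}
and consequently
\begin{equation}\label{lasttail}
\sum_{i=2,4,\ldots}\binom{ri-1}n\tau^{-i}\leq\frac{16}{15}\cdot\frac{NM}{\tau^2}\qquad(\tau\geq4M).
\end{equation}
We shall always take $\tau_n\geq4M$.

The remaining points occur only for $d\geq4$. For $2\leq l\leq d-2$ set
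$$\vartheta=\frac\pi r,\quad\alpha=\frac{l\pi}d,\quad q=\frac{\sin\alpha}{\sin(\alpha+\vartheta)},\quad\lambda=\frac{\sin\vartheta}{\sin(\alpha+\vartheta)},\quad\tau_l=q^r.$$
These numbers are chosen so that $1-qe^{\mathrm i\vartheta}=\lambda e^{-\mathrm i\alpha}$. Since $\sin(x)/x$ decreases on $(0,\pi)$, we have
\begin{equation}\label{qbound}
\frac1q\leq1+\frac d{2r},\qquad q\leq1+\frac d{2r-d}.
\end{equation}
Hence $e^{-d/2}\leq\tau_l\leq e^{9d/13}<2^d$. As $q$ increases with $l$, we get $\tau_1<\cdots<\tau_n$. Moreover $\sin\alpha\geq\sin\frac{2\pi}d$ and $\sin(\alpha+\vartheta)\geq\sin\frac{13\pi}{9d}$. Comparing with $d=4$ and $d=10$ and using the concavity of the sine, we obtain
\begin{equation}\label{sinbound}
\sin\alpha\geq\max\Big(\frac4d,\frac{5.87}D\Big),\qquad\sin(\alpha+\vartheta)\geq\max\Big(\frac{3.62}d,\frac{4.38}D\Big).
\end{equation}
In particular $\lambda\leq d/r$. Put $Q=\max(1,q)$ and
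$$L(f)=(-1)^l\,\frac{r\lambda^d}2\,f\vr(-\tau_l).$$

We estimate $L$ by averaging over roots of unity, the device used in \cite[Section 2]{BW} to compute $h\vr$. For $r\to\infty$ this average becomes the partial fraction expansion classically used to locate the zeros of Eulerian polynomials; compare \cite{Sob}.

\begin{lemma}\label{middle}
Let $2\leq l\leq d-2$ and define $\gamma$ by $L((1-t)^{-d})=0.51\gamma$. Then $\gamma>1$ and:
\begin{itemize}
\item[(i)] $L(t^m(1-t)^{-d})>0$ for $0\leq m\leq r/(D-2)$.
\item[(ii)] If $w\neq0$ is a polynomial of degree less than $r$ with nonnegative coefficients and $1\leq k\leq n-1$, then
$$|L(w(t)(1-t)^{k-n})|<2^{k-1}\lambda^{k+1}w(Q)\gamma.$$
\item[(iii)] $|L((1-t)^{-n})|<\lambda\gamma$ and $|L(1)|<2^{n-2}\lambda^n\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_j=qe^{(2j+1)\mathrm i\vartheta}$. Then $f\vr(-\tau_l)=\frac1r\sum_{j=0}^{r-1}f(z_j)$, so
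$$L(f)=\psum_j\operatorname{Re}\big((-1)^l\lambda^df(z_j)\big).$$
Here the prime means that $0\leq j\leq(r-1)/2$ and that a term with $j=(r-1)/2$ is halved. Write
$$(-1)^l\lambda^d(1-z_j)^{-d}=x_j^{-d/2}e^{\mathrm i\delta_j},\qquad|\delta_j|\leq\pi.$$
Then $\delta_0=0$. From $|1-z_j|^2=\lambda^2+4q\sin(j\vartheta)\sin((j+1)\vartheta)$ we get
$$x_j=1+4\rho\,\frac{\sin(j\vartheta)\sin((j+1)\vartheta)}{\sin^2\vartheta},\qquad\rho=\sin\alpha\sin(\alpha+\vartheta).$$
The $x_j$ increase in the range of summation, and $\rho\geq\max(14.4/d^2,25/D^2)$ by \eqref{sinbound}. Telescoping gives
\begin{equation}\label{telescope}
\psum_{j\geq1}\frac1{x_j-1}=\frac{\sin\vartheta}{8\rho}\sum_{j=1}^{r-2}\big(\cot(j\vartheta)-\cot((j+1)\vartheta)\big)=\frac{\cos\vartheta}{4\rho}.
\end{equation}
Call $j\geq1$ \emph{near} if $d\geq39$ and $x_j-1\leq1.7d^{-2/3}$, and \emph{far} otherwise. Note that $1.7d^{-2/3}<0.148$ for $d\geq39$.

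\smallskip
\emph{Step 1: the far terms are small.} Put $\nu=d/2-1$. We claim that
\begin{equation}\label{far}
\psum_{j\text{ far}}x_j^{-\nu}\leq0.32.
\end{equation}
By \eqref{telescope} the sum is at most $1/(4\rho)$ times the maximum of $(x_j-1)x_j^{-\nu}$ over the far $j$. For $4\leq d\leq6$ this maximum is at most $1/\nu$, and $d^2/(57.6\nu)<0.32$. For $7\leq d\leq38$ it is at most $1/(e(\nu-1))$, and $D^2/(100e(\nu-1))<0.32$.

For $d\geq39$ put $v=d^{1/3}$. The function $y(1+y)^{-\nu}$ decreases for $y\geq1/(\nu-1)$, hence for $y\geq1.7v^{-2}$. Also $\nu\log(1+1.7v^{-2})\geq0.474\cdot0.926\cdot1.7v\geq0.74v$. So the sum is at most
$$0.017v^4e^{-0.74v}\leq0.017\Big(\frac4{0.74e}\Big)^4<0.27.$$

\smallskip
\emph{Step 2: the near terms have small argument.} Let $j$ be near and $b=2j+1$. We claim that
\begin{equation}\label{near}
|\delta_j|\leq0.84,\qquad\frac{b\pi}{d-2}\leq0.42.
\end{equation}
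Let $\omega=\min(\alpha+\vartheta/2,\pi-\alpha-\vartheta/2)$. Then $\rho=\sin^2\omega-\sin^2(\vartheta/2)$ and
$$\omega\geq2\pi/d-\vartheta/2\geq\max\big(3.1\vartheta,\pi/(d-2)\big).$$
From $8\rho\cos\vartheta=x_1-1<0.148$ and $r\geq76$ we get $\omega<0.14$. So $q\neq1$ and $\rho\geq0.967\omega^2\geq9.29\vartheta^2$. Next, $\sin^2(j\vartheta)\leq0.148\vartheta^2/(4\rho)<0.004$, so $j\vartheta<0.064$ and $(j+1)\vartheta<0.128$. It follows that
$$x_j-1\geq4\rho\cdot0.996\,j(j+1)\geq0.96(b^2-1)\omega^2.$$
Since $b^2\leq\frac98(b^2-1)$, we obtain
\begin{equation}\label{bomega}
(b^2-1)\omega^2\leq1.771d^{-2/3},\qquad b\omega\leq1.412d^{-1/3}<0.42.
\end{equation}
This proves the second part of \eqref{near}.

For the first part let $\Omega(\psi)=\arctan\big(\frac{1+q}{|1-q|}\tan\frac\psi2\big)$ for $0\leq\psi<\pi$. The number
$$e^{-\mathrm i\psi/2}(1-qe^{\mathrm i\psi})=(1-q)\cos\tfrac\psi2-\mathrm i(1+q)\sin\tfrac\psi2$$
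has argument $-\Omega(\psi)$ if $q<1$ and $\Omega(\psi)-\pi$ if $q>1$. In particular $\Omega(\vartheta)=\omega$. As $b$ is odd, the argument of $1-z_j$ is congruent to $-b\alpha\pm(b\omega-\Omega(b\vartheta))$ modulo $2\pi$. Since $d\alpha=l\pi$, this gives $|\delta_j|\leq d\,|b\omega-\Omega(b\vartheta)|$. Now $\Omega$ is concave, and $\tan\Omega(b\vartheta)\geq b\tan\omega$ because the tangent is convex. Hence
\begin{align*}
0\leq b\omega-\Omega(b\vartheta)&\leq b\omega-\arctan(b\tan\omega)\\
&=\int_0^\omega\frac{b(b^2-1)\sin^2y}{1+(b^2-1)\sin^2y}\,dy\leq\frac{b(b^2-1)\omega^3}3.
\end{align*}
By \eqref{bomega} we conclude that $|\delta_j|\leq1.771\cdot1.412/3<0.84$.

\smallskip
\emph{Step 3: conclusion.} Let $S_k=\sum'_jx_j^{-(n-k)/2}\geq1$. For near $j$ we have $\cos\delta_j>0.66>0.51x_j$. Thus by \eqref{far}
$$0.51(\gamma-S_1)=\psum_jx_j^{-d/2}(\cos\delta_j-0.51x_j)\geq0.49-1.51\cdot0.32>0.$$
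So $\gamma>S_1\geq1$.

In (i) the $j$th term is $q^mx_j^{-d/2}\cos(\delta_j+(2j+1)m\vartheta)$. It is positive for near $j$ by \eqref{near}. So the sum is at least $q^m(\cos\frac\pi8-0.32)>0$.

In (ii) the left side is at most $\lambda^{k+1}w(Q)S_k$. The function $2^{1-k}S_k$ is convex in $k$ and is less than $\gamma$ at $k=1$. If $d\geq5$, then by \eqref{telescope} its value at $k=n-2$ is at most $2^{4-d}(1+D^2/100)\leq1$. This settles $k\leq n-2$. For $k=n-1$ we have
$$\Big(\frac{w(t)}{1-t}\Big)\vr=w(0)+w(1)\frac t{1-t},$$
which has absolute value at most $w(1)$ for $t<0$. It remains to note that $r\lambda^d/2\leq d\lambda^n/2\leq2^{n-2}\lambda^n$.

The last inequality and $S_0\leq S_1<\gamma$ also give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
The polynomial part of $f$ has degree at most $s-d<r$. Hence $f\vr$ does not change if we replace $f$ by
$$c+\sum_{j=0}^n(-1)^je_j(1-t)^{j-d},\qquad c=1-\sum_{j=0}^n(-1)^je_j.$$
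In particular $\deg h\vr\leq d$. Note that $|c|\leq(n+2)e_0\beta^n$. We verify the hypotheses of Lemma \ref{signs}.

For $u\geq r$ we have $\binom{u+n-j}{n-j}\leq(n/u)^j\binom{u+n}n$. So $a_u$ lies between $\frac89$ and $\frac{10}9$ times $e_0\binom{u+n}n$. Also $e_0\binom{r+n}n\tau_1\geq e_0(10\beta)^n\tau_1\geq5^n/8>3$. Now \eqref{firsttail} gives $f\vr(-\tau_1)<1-3(\frac89-\frac{10}9\cdot\frac8{63})<0$.

For $2\leq l\leq d-2$ we have $\beta\lambda\leq1/10$, and Lemma \ref{middle} gives
$$\frac{L(f)}{e_0\gamma}\geq0.51-\frac1{10}-\sum_{k\geq1}\frac{2^{k-1}}{10^{k+1}}-\frac{(n+2)2^{n-2}}{10^n}>0.$$

Finally, \eqref{infinity} gives $|p_0|=|c|$ and $p_i=\sum_{j=0}^ne_j\binom{ri-1}{n-j}$ for $i\geq1$. Since $\binom{ri-1}{n-j}\leq(\frac n{r-n})^j\binom{ri-1}n$, the latter lies between $\frac78$ and $\frac98$ times $e_0\binom{ri-1}n$. Take $\tau_n=4M$. By \eqref{lasttail},
$$(-1)^df\vr(-\tau_n)\leq|c|-\frac{e_0N}{4M}\Big(\frac78-\frac98\cdot\frac4{15}\Big)<e_0\Big((n+2)\beta^n-\frac N{8M}\Big).$$
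Here $N\geq(\frac{r-1}n)^n\geq2(10\beta)^n$ and $M\leq(19/9)^n$. Since $4.7^n>4(n+2)$, the right side is negative.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We first place the Hilbert series in a cone with explicit generators, and then check the signs of the generators. For $m\geq0$ and $0\leq k\leq n$ let $f_{m,k}$ be the Hilbert series of the ideal $(y_0,\ldots,y_k)^m$ of $\kk[y_0,\ldots,y_n]$. Thus $f_{0,0}=(1-t)^{-d}$. Counting the monomials outside the ideal gives
\begin{equation}\label{formA}
f_{m,k}=\frac1{(1-t)^d}-\frac{w_{m,k}(t)}{(1-t)^{n-k}},\qquad w_{m,k}(t)=\sum_{u=0}^{m-1}\binom{u+k}kt^u.
\end{equation}
For $m\geq1$ we can also sort the monomials in the ideal by the index $j$ of their $m$th smallest variable. This gives
\begin{equation}\label{formB}
f_{m,k}=\sum_{j=0}^k\binom{m+j-1}j\frac{t^m}{(1-t)^{d-j}}.
\end{equation}
Quotients by powers of ideals of variables appear in the work of Boij and Smith \cite{BoS} on cones of Hilbert functions over a fixed polynomial ring; see also \cite{Mur}. The point here is that $d$ variables suffice, whatever the embedding dimension of $A$. The next lemma is close to Chardin's upper bound for Hilbert functions \cite{Cha}.

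Let $X\subseteq\mathbb P^v$ be reduced of pure dimension $j\geq1$. Then $H^0(\OO_X(-1))=0$. Extend the field by indeterminates $c_1,\ldots,c_v$, and let $X'$ be the section of $X$ by the generic linear form $\ell=y_0+\sum c_iy_i$. This form is a nonzerodivisor, and $X'$ has pure dimension $j-1$. The scheme $X'$ is also reduced. Indeed, the incidence scheme of points of $X$ and hyperplanes is a projective bundle over $X$, and $X'$ is its generic fiber over the dual projective space. Such field extensions preserve all our hypotheses and all dimensions, and we make them tacitly.

\begin{lemma}\label{monotone}
Let $X\subseteq\mathbb P^v$ be reduced of pure dimension $j\geq0$, and let $W$ be a graded submodule of $\Gamma(X)=\bigoplus_{u\geq0}H^0(\OO_X(u))$. Then $\dim W_u/\binom{u+j}j$ is nondecreasing in $u\geq0$.
\end{lemma}

\begin{proof}
For $j=0$ multiplication by $\ell$ is injective. Let $j\geq1$, and let $W^{(a)}$ be the image of $\{g\in\Gamma(X):\ell^ag\in W\}$ in $\Gamma(X')$. Then $W^{(a)}\subseteq W^{(a+1)}$. The kernel of $\Gamma(X)\to\Gamma(X')$ is $\ell\,\Gamma(X)$, so $\dim W_u=\sum_{a=0}^u\dim W^{(a)}_{u-a}$.

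For $\mathbf a=(a_0,\ldots,a_j)\in\mathbb N^{j+1}$ with $b=a_1+\cdots+a_j$ put $\psi(\mathbf a)=\dim W_b^{(a_0)}/\binom{b+j-1}{j-1}$. Then $\dim W_u=\sum_{|\mathbf a|=u}\psi(\mathbf a)$. By induction $\psi$ is nondecreasing in each coordinate. With $\mathbf e_i$ the unit vectors, it follows that
\begin{align*}
(u+j+1)\dim W_u&=\sum_{|\mathbf a|=u}\sum_{i=0}^j(a_i+1)\psi(\mathbf a)\\
&\leq\sum_{|\mathbf a|=u}\sum_{i=0}^j(a_i+1)\psi(\mathbf a+\mathbf e_i)=(u+1)\dim W_{u+1}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{cone}
Let $A$ be as in Theorem \ref{main}. There are $c_0,\ldots,c_n\geq0$ such that $\Hilb(A,t)$ and $f_{0,0}+\sum_kc_kf_{m,k}$ agree in degree $0$ and in all degrees $u\geq m$.
\end{proposition}

\begin{proof}
Let $X_n=\Proj A$ and $X_{j-1}=X_j'$. Their Hilbert polynomials satisfy $P_{j-1}(u)=P_j(u)-P_j(u-1)$. Since $\reg A\leq m$ and $A$ has positive depth, $\dim A_u=P_n(u)$ for $u\geq m$. Also $H^i(\OO_{X_n}(u))=0$ for $i\geq1$ and $u\geq m-i$, and this vanishing passes to hyperplane sections. Hence $P_j(m-1)=\dim\Gamma(X_j)_{m-1}$. Newton's interpolation formula gives $P_n(u)=\sum_jP_j(m-1)\binom{u-m+n-j}{n-j}$ for $u\geq m$. That is,
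$$\sum_{u\geq m}\dim A_u\,t^u=\sum_{j=0}^nb_j\binom{m+j-1}j\frac{t^m}{(1-t)^{d-j}},\qquad b_j=\frac{\dim\Gamma(X_j)_{m-1}}{\binom{m+j-1}j}.$$
For $j\geq1$ the restriction sequences and Lemma \ref{monotone} yield
$$\dim\Gamma(X_j)_{m-1}\leq\sum_{u=0}^{m-1}\dim\Gamma(X_{j-1})_u\leq b_{j-1}\sum_{u=0}^{m-1}\binom{u+j-1}{j-1}.$$
The last sum is $\binom{m+j-1}j$, so $b_j\leq b_{j-1}$. The same lemma gives $b_n\geq\dim\Gamma(X_n)_0\geq1$. By \eqref{formB} we can take $c_k=b_k-b_{k+1}$, where $b_{n+1}=1$, because $f_{m,n}$ and $f_{0,0}$ agree in degrees $u\geq m$.
\end{proof}

\begin{lemma}\label{early}
Let $f=f_{m,k}$. Suppose that $r\geq(D-2)m$, and that $r\geq(D-2)(m+1)+1$ if $m,k\geq1$. Then $(-1)^lf\vr(-\tau_l)>0$ for $1\leq l\leq d-2$.
\end{lemma}

\begin{proof}
The coefficients of $f$ lie between those of $t^m(1-t)^{-d}$ and those of $(1-t)^{-d}$. We have
$$\binom{r-m+n}n\Big/\binom{r+n}n\geq\Big(1-\frac1{D-2}\Big)^{D-1}\geq\Big(\frac78\Big)^9>0.3$$
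and $\binom{r+n}n\tau_1=\frac18\prod_{i=1}^n\frac{r+i}{2i}\geq\frac{190}{32}$. So by \eqref{firsttail} we get $f\vr(-\tau_1)<1-\frac{190}{32}(0.3-\frac8{63})<0$.

Let $l\geq2$. By Lemma \ref{middle}(i) we may assume $m,k\geq1$. Put $\eta_k=\lambda^{k+1}w_{m,k}(Q)$ and $c=d/(2r-d)$. Since $2r-d\geq(D-2)(2m+1)$, we have $(m+\frac12)c\leq\frac58$. Also $(m+1)\vartheta\leq\frac\pi8$. By \eqref{qbound},
$$Q\leq1+c,\qquad\lambda^2=(1-q)^2+4q\sin^2(\vartheta/2)\leq Q(c^2+\vartheta^2).$$
Therefore
$$\eta_1\leq\binom{m+1}2Q^m(c^2+\vartheta^2)\leq e^{5/8}\,\frac{25+\pi^2}{128}<0.51.$$
By \eqref{sinbound} we have $(m+1)\lambda\leq\pi D/(4.38(D-2))<1$. So $\eta_{k+1}/\eta_k\leq\lambda\frac{m+k}{k+1}<\frac12$, and thus $2^{k-1}\eta_k<0.51$ for all $k\geq1$.

For $k<n$, \eqref{formA} and Lemma \ref{middle}(ii) now give $L(f)>0$. For $k=n$ use Lemma \ref{middle}(iii) together with $w_{m,n}\vr=1$ and $\lambda^n\leq\eta_{n-1}$.
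\end{proof}

It is the last point that determines the threshold. For $1\leq m\leq r$ put
$$r_0=(n-1)m+n=(d-2)(m+1)+1,\qquad T_j(x)=\binom{m+j-1}j\binom{x+m-1}{n-j}.$$
Applying \eqref{infinity} to \eqref{formB} and to \eqref{formA} gives
\begin{align}
p_i(f_{m,k})&=\sum_{j=0}^k(-1)^jT_j(ri),\label{pB}\\
p_i(f_{m,k})&=\binom{ri-1}n+(-1)^k\sum_{u=0}^{m-1}\binom{u+k}k\binom{ri+u-1}{n-k-1}.\label{pA}
\end{align}
The only exception is that \eqref{pA} must be replaced by $p_0(f_{m,n})=(-1)^n$ when $i=0$ and $k=n$. For $0\leq j<n$ we have
\begin{equation}\label{pair}
T_j(x)-T_{j+1}(x)=\binom{m+j-1}j\binom{x+m-1}{n-j-1}\frac{x-\xi_j}{n-j},
\end{equation}
where $\xi_j=(n-j)\frac{m+j}{j+1}+n-j-m$ decreases with $j$ and $\xi_0=r_0$. In particular
\begin{equation}\label{pone}
p_i(f_{m,1})=\binom{ri+m-1}{n-1}\frac{ri-r_0}n.
\end{equation}
These identities do not need the assumption $r\geq2D-2$. For $r>r_0$ put
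\begin{equation}\label{Lambda}
\Lambda=\varphi_0\varphi_1\cdots\varphi_{n-2}\,\frac{2r-r_0}{r-r_0}=\frac{2M}{\varphi_{n-1}\varphi_n}\cdot\frac{2r-r_0}{r-r_0}\leq\frac M2\cdot\frac{2r-r_0}{r-r_0}.
\end{equation}

\begin{lemma}\label{last}
Let $B>0$ be such that $Z=N/(BM)\geq6$, and put $\tau=3N/(4B)=3ZM/4$. Let $f=f_{m,k}$ with $m\leq r$. Then $p_1(f)\geq0$ and $(-1)^nf\vr(-\tau)>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $k$ is even and $p_0(f)\leq B$. This includes $f=f_{0,0}$.
\item[(b)] $k$ is odd, $m\geq1$, $r>r_0$ and $\tau>\Lambda$.
\item[(c)] $k$ is odd, $m,n\geq4$, $r\geq r_0$ and $Z\,|p_0(f_{m,1})|\geq2B$.
\end{itemize}
For fixed $B$, all hypotheses persist when $r$ is increased.
\end{lemma}

\begin{proof}
The last assertion holds since $N$ increases with $r$, while $M$ and $\Lambda$ decrease and $p_0$ is constant. Note that $\tau>4M$. We must show that $G=\sum_ip_i(-\tau)^{-i}$ is negative.

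(a) By \eqref{pA} and \eqref{ratio} we have $p_1\geq N$ and $0<p_{i+1}\leq Mp_i$ for $i\geq1$. So $G\leq B-\frac N\tau(1-\frac M\tau)<0$.

(b) By \eqref{pB}, $p_i$ is a sum of expressions \eqref{pair} at $x=ri$. For $x\geq r$ each of them is positive and grows by a factor at most $\Lambda$ when $x$ is replaced by $x+r$. This follows factor by factor, as for \eqref{ratio}. Thus $p_i\tau^{-i}$ is positive and strictly decreasing for $i\geq1$. Since $p_0\leq0$ by \eqref{pA}, we get $G<0$.

(c) Again $p_0\leq0$, and $0\leq p_i\leq\binom{ri-1}n$ for $i\geq1$ by \eqref{pair} and \eqref{pA}. So \eqref{lasttail} gives
$$G\leq p_0-\frac{p_1}\tau+\frac{16}{15}\cdot\frac{NM}{\tau^2}.$$
The last term equals $\frac{256}{135}B/Z$, which settles $k=1$. This term is also less than $N/(2\tau)$, so for $k\geq3$ it suffices to show $p_1\geq N/2$. The numbers $T_j=T_j(r)$ are nonincreasing, their full alternating sum is $N$, and $T_3/T_2\leq\frac{m+2}{3m}\leq\frac12$. So $\sigma=T_0-T_1+T_2-T_3$ satisfies $\sigma\geq T_3\geq T_4$. Hence $N\leq\sigma+T_4\leq2\sigma\leq2p_1$.
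\end{proof}

\begin{lemma}\label{numbers}
Let $B=1$ if $m=1$, and $B=\frac12\binom{2m+n-2}n$ if $m\geq2$. Suppose that $r\geq(D-2)(m+1)+2$, or that $d\geq40$, $m\geq n$ and $r\geq r_0$. Then Lemma \ref{last} applies to $f_{m,k}$ for all $0\leq k\leq n$.
\end{lemma}

\begin{proof}
We have $\sum_j(-1)^jT_j(0)=(-1)^n$, and $\sum_jT_j(0)$ is the coefficient of $z^n$ in $(1+z)^{m-1}(1-z)^{-m}$. This coefficient is $1$ for $m=1$. For $m\geq2$ it is strictly less than the corresponding coefficient $2B$ of $(1-z)^{1-2m}$. Hence $p_0(f_{m,k})\leq\sum_{j\text{ even}}T_j(0)\leq B$.

It remains to check $Z\geq6$ and one of (b) and (c), and we may do so for the least admissible $r$ or a smaller one. The function $\log\varphi_y$ is convex in $y$, so $M\leq\mu^n$ with $\mu=\sqrt{\varphi_1\varphi_n}$. For $m\geq2$ Jensen's inequality gives
$$\frac N{2B}=\prod_{i=0}^{n-1}\frac{r-n+i}{2m-1+i}\geq\kappa^n,\qquad\kappa=\frac{2r-n-1}{4m+n-3},$$
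and so $Z\geq2(\kappa/\mu)^n$.

\smallskip
\emph{Case 1: $n\leq8$ and $r=8m+10$.} Here $r-r_0\geq m+2\geq r/8$, so $\Lambda\leq9M/2$. Thus (b) follows from $Z>6$. For $m=1$ we have $Z=\prod_{i=1}^n\frac{(18-i)^2}{i(36-i)}$. The factors decrease, and the product exceeds $25$ for both $n=2$ and $n=8$, hence for all $n$ in between. For $m\geq2$ we have $\mu^2\leq\frac{51}{25}\cdot\frac{44}{18}<5$ and $\kappa\geq\frac{43}{13}$, with $\kappa>4$ if $n=2$. This gives $Z>6$.

\smallskip
\emph{Case 2: $n\geq9$, $m=1$ and $r=2n$.} Here $\varphi_n=3$ and $\varphi_{n-1}\geq2.8$, so $\Lambda<(2n+1)M/4$. It suffices to show $Z>(2n+1)/3$. Since $\mu^2\leq\frac{105}{17}<2.5^2$, this follows from
$$\binom{2n-1}n>\frac{2n+1}3\,2.5^n.$$
For $n=9$ the left side is $24310$ and the right side is less than $24200$. From $n$ to $n+1$ the left side grows by a factor at least $3.8$ and the right side by a factor less than $3$.

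\smallskip
\emph{Case 3: $n\geq9$, $2\leq m<6n$ and $r=r_0+1$.} Here $\Lambda\leq(r+1)M/2$, so it suffices to show $(\kappa/\mu)^n>(r+1)/3$. Now
$$\kappa=\frac{(n-1)(2m+1)+2}{4m+n-3},\qquad\mu^2=\Big(2+\frac1{r_0}\Big)\Big(2+\frac n{(n-1)m+1}\Big).$$
So $\kappa$ increases and $\mu$ decreases in both $m$ and $n$. Evaluating at $n=9$ and $m=2,3,11$ gives the second column of the following table.
$$\begin{array}{c|c|c|c}
\text{range}&\kappa/\mu\geq&(r+1)/3\leq&\text{check at }n=9\\\hline
m=2&1.32&n&1.32^9>12>9\\
3\leq m\leq10&1.47&(11n-8)/3&1.47^9>32>91/3\\
11\leq m<6n&1.8&2n(n-1)+1&1.8^9>198>145
\end{array}$$
From $n$ to $n+1$ the third column grows by a factor at most $1.25$. So the inequality holds for all $n\geq9$.

\smallskip
\emph{Case 4: $r=r_0$, and either $n\geq9$, $m\geq6n$ or $n\geq39$, $m\geq n$.} We check (c). By \eqref{pone},
$$\frac{|p_0(f_{m,1})|}B=\frac{2r_0}{2m-1}\prod_{i=1}^{n-1}\frac{m-i}{2m-1+i}\geq(n-1)\prod_{i=1}^{n-1}\frac{m-i}{2m-1+i}.$$
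If $m\geq6n$, then $\kappa\geq0.48(n-1)$ and $\mu\leq2+\frac1{48}$. Hence
$$\frac{Z\,|p_0(f_{m,1})|}B\geq2(n-1)\Big(\frac5{13}\Big)^{n-1}\big(0.2375(n-1)\big)^n.$$
The right side exceeds $2.4$ at $n=9$ and increases with $n$. If $m\geq n\geq39$, then $\kappa\geq0.4(n-1)$ and $\mu\leq2+\frac1{38}$, so $Z\geq2\cdot7^n$. In this case the product above is at least $\binom{3n-2}{n-1}^{-1}\geq(4/27)^n$, and (c) follows. In both cases $Z\geq2\cdot1.9^9>6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $r\geq m$, Proposition \ref{cone} gives $\Hilb(A\vr,t)=f\vr(t)$ for $f=f_{0,0}+\sum_kc_kf_{m,k}$. By \eqref{infinity} its numerator has degree at most $d$. Let $\tau_n=3N/(4B)$ with $B$ as in Lemma \ref{numbers}. By Lemmas \ref{early}, \ref{last} and \ref{numbers}, the series $f_{0,0}\vr$ and all $f_{m,k}\vr$ have sign $(-1)^l$ at $-\tau_l$ for $1\leq l\leq n$. Moreover $p_1(f)\geq N>0$. Now apply Lemma \ref{signs}.
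\end{proof}

The same proof, with the second alternative in Lemma \ref{numbers}, gives the following.

\begin{corollary}\label{oneless}
If $d\geq40$ and $m\geq d-1$, then the conclusion of Theorem \ref{main} holds for all $r\geq(d-2)(m+1)+1$.
\end{corollary}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

We first show that the series $f_{m,k}$ can be approximated by Hilbert series of algebras. Computing in two ways the probability of at least $m$ successes in $m+k$ trials, we obtain from \eqref{formB} that
\begin{equation}\label{formC}
(1-t)^df_{m,k}=\sum_{j=m}^{m+k}\binom{m+k}jt^j(1-t)^{m+k-j}.
\end{equation}
For $m+k=d$ the coefficient of $t^d$ on the right is $\sum_{i\leq k}(-1)^i\binom di$. By \eqref{infinity} this coefficient is unchanged in the $r$th Veronese series for $r\geq d$. Hence
\begin{equation}\label{psimplicial}
p_0(f_{d-k,k})=(-1)^k\binom nk.
\end{equation}

\begin{lemma}\label{realize}
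Let $r\geq m$, and let $F$ be a positive linear combination of series $f_{m',k}$ with $1\leq m'\leq m$. Suppose that the numerator of $F\vr$ has a nonreal zero. Then so does the numerator of $\Hilb(A\vr,t)$ for some algebra $A$ as in Theorem \ref{main}. If $m'+k\leq d$ for all terms of $F$, then $A$ can be taken to be the Stanley-Reisner ring of a pure complex.
\end{lemma}

\begin{proof}
Fix a term $f_{m',k}$ and a large finite field $\FF$, and choose $E\subseteq\FF$ with $|E|=m'+k$. We use the Reed-Solomon code: let $\Delta$ be the complex on $E\times\FF$ whose facets are the graphs of the $|\FF|^{m'}$ polynomials of degree less than $m'$. A face with at least $m'$ vertices lies in only one facet. There are $O(|\FF|^{m'-1})$ smaller faces.

Let $J\subseteq\kk[\Delta]$ be generated by the squarefree monomials of degree $m'$. Then $J$ is the direct sum of $|\FF|^{m'}$ copies of the corresponding ideal of a polynomial ring in $m'+k$ variables. The latter ideal has a linear resolution, and the numerator of its Hilbert series is \eqref{formC}. The quotient $\kk[\Delta]/J$ is a Stanley-Reisner ring of dimension $m'-1$, so its regularity is at most $m'-1$. Hence $\reg\kk[\Delta]\leq m'$, and as $|\FF|\to\infty$ we have
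$$|\FF|^{-m'}\Hilb(\kk[\Delta],t)\longrightarrow(1-t)^{d-m'-k}f_{m',k}.$$

If $m'+k\leq d$, adjoin $d-m'-k$ variables. Otherwise take $m'+k-d$ successive generic hyperplane sections and pass to the homogeneous coordinate ring. Each section divides the ring by a linear nonzerodivisor and then by the zeroth local cohomology. So it does not increase the regularity, and it replaces the Hilbert polynomial by its first difference. In both cases we obtain an algebra $A_\FF$ as in Theorem \ref{main}. Its Hilbert function is polynomial in degrees at least $m$. Therefore $|\FF|^{-m'}\Hilb(A_\FF\vr,t)\to f_{m',k}\vr$.

If $A$ and $A'$ are as in Theorem \ref{main} over a common field, then so is the fiber product $A\times_\kk A'$, and its Hilbert series is $\Hilb(A,t)+\Hilb(A',t)-1$. This follows from the exact sequence $0\to A\times_\kk A'\to A\oplus A'\to\kk\to0$. For Stanley-Reisner rings the fiber product corresponds to disjoint union. Taking suitable numbers of copies of the algebras $A_\FF$, we see that the numerator of $F\vr$ is a limit of positive multiples of numerators of series $\Hilb(A\vr,t)$. All these polynomials have degree at most $d$. A nonreal zero persists under small perturbations, and the lemma follows.
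\end{proof}

By \eqref{top}, if $p_0\neq0$ then the sum of the squares of the zeros of $h\vr$ is $(p_1^2+dp_0^2-2p_0p_2)/p_0^2$. So there is a nonreal zero whenever
\begin{equation}\label{nonreal}
p_1^2+dp_0^2<2p_0p_2.
\end{equation}

\begin{lemma}\label{mix}
Let $m\geq n\geq9$ and $r_0-m\leq r<r_0$. Let $f=f_{m,1}$ and $g=f_{m',k}$, where $1\leq m'\leq m$ and $k$ is even with $2\leq k\leq n-2$. If
$$(r_0-r)\,p_0(g)\geq mn\,|p_0(f)|,$$
then $f+\varepsilon g$ satisfies \eqref{nonreal} for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
We have $r\geq(n-2)m+n$, which is at least the number $\xi_1$ belonging to $m'$. So \eqref{pB}, \eqref{pA} and \eqref{pair} give $0<p_1(g)\leq\binom{r+m'-1}n\leq\binom{r+m-1}n$. By \eqref{pone},
$$p_0(f)<0,\qquad p_1(f)=-\binom{r+m-1}n\frac{r_0-r}{r+m-n},\qquad p_2(f)\geq0.$$
Take $\varepsilon=-p_1(f)/p_1(g)$ and $F=f+\varepsilon g$. As $r+m-n<mn$, we have $\varepsilon>(r_0-r)/(mn)$. Hence $p_1(F)=0$ and $0<p_0(F)<\varepsilon p_0(g)$. A termwise comparison in \eqref{pA} shows that $p_2(g)\geq\frac{2r}mp_0(g)\geq d\,p_0(g)$. So $p_2(F)>d\,p_0(F)$, and \eqref{nonreal} follows.
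\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The upper bound is Theorem \ref{main}. For the lower bound let $r=r_0$ and $f=f_{m,1}$. Since $m<n$, \eqref{pone} gives $p_0(f)=p_1(f)=0$ and $p_2(f)>0$. Let $k$ be the even number in $\{d-2,d-1\}$ and $g=f_{d-k,k}$. Then $p_0(g)>0$ by \eqref{psimplicial}. For $f+\varepsilon g$ we get
$$p_1^2+dp_0^2-2p_0p_2=-2\varepsilon\,p_0(g)\,p_2(f)+O(\varepsilon^2),$$
which is negative for small $\varepsilon>0$. By Lemma \ref{realize}, real-rootedness fails at $r=r_0$ for a Stanley-Reisner ring of regularity at most $m$.

(iii) By (i) we may assume $m\geq n$. Choose an even $k$ for which $\binom{n-1}k$ is largest. Then $2\leq k\leq n-2$ and $\binom{n-1}k\geq2^{d-2}/d$. For $u\geq n-1$ the product
$$j!\,(n-j-1)!\binom{u+j}j\binom{u-1}{n-j-1}=\prod_{i=1}^j(u+i)\prod_{i=1}^{n-j-1}(u-i)$$
increases with $j$. So \eqref{pA} gives
$$p_0(f_{m,k})\geq\frac1{n-1}\binom{n-1}k|p_0(f_{m,1})|\geq\frac{2^{d-2}}{d^2}|p_0(f_{m,1})|.$$
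Let $r=r_0-\lceil md^3/2^{d-2}\rceil$. Then $r\geq r_0-m$ because $d\geq16$. Lemma \ref{mix} applies with $g=f_{m,k}$, and Lemma \ref{realize} gives $R(d,m)\geq r+1>r_0-md^3/2^{d-2}$.

(ii) By (iii) we have $R(d,m)>r_0-1$, and by Corollary \ref{oneless} we have $R(d,m)\leq r_0$.
\end{proof}

\begin{remark}
Both hypotheses on $A$ are needed for any bound in terms of $d$ and $m$. Let $A$ be the Stanley-Reisner ring of an $n$-simplex together with $c$ isolated vertices. It is reduced of regularity $1$, and $h\vr(t)=g(t)+ct(1-t)^n$, where $g$ does not depend on $c$ and $g(1)=r^n$. For fixed $r$ and $c\to\infty$ the polynomial $h\vr(1-c^{-1/n}z)$ tends to $r^n+z^n$. So $h\vr$ has nonreal zeros for large $c$.

The trivial extension of $\kk[y_0,\ldots,y_n]$ by the module $\kk[y_0](-1)^c$ has the same Hilbert series and regularity. It is equidimensional but not reduced.
\end{remark}

\begin{remark}
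The bound $(d-2)(m+1)+2$ fails for $d=9$, $m=1$ and $r=16$. For $F=2f_{1,1}+f_{1,8}$ formula \eqref{pB} gives
$$(p_0,p_1,p_2,p_3)=(1,\ 9295,\ 22193613,\ 921897339),$$
and $0<p_{i+1}\leq50p_i$ for $i\geq2$. On the circle $|y|=1/1600$ the quadratic term of $\sum_ip_iy^i$ has modulus greater than $8.6$, while the other terms contribute less than $7.1$. By Rouch\'e's theorem there are two zeros inside the circle. For real $y$ inside it the series is at least $1-9295|y|+21617427y^2$, which is positive. So both zeros are nonreal, and Lemma \ref{realize} applies.
\end{remark}

\begin{remark}
The numerator $(m+1)t^m-mt^{m+1}$ of $f_{m,1}$ has $e_j=(1-j)\binom{m+1}j$. So the examples for Theorem \ref{sharp}(i) can be chosen to satisfy the hypotheses of Theorem \ref{series} with $s\leq d$ and $\beta=m+1$. They are not real rooted at $r=(d-2)\beta+1$. Thus the term $10d\beta$ is optimal up to a constant factor.
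\end{remark}

\section{Veronese of Stanley-Reisner rings of pure complexes}

Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_{j-1}(\Delta)$ faces of cardinality $j$, so that
$$\Hilb(\kk[\Delta],t)=\sum_{j=0}^df_{j-1}(\Delta)\frac{t^j}{(1-t)^j}.$$
Brun and R\"omer \cite[Proposition 6.4]{BR} showed that the Stanley-Reisner ideal of the $r$th edgewise subdivision $\Delta(r)$ is an initial ideal of the defining ideal of $\kk[\Delta]\vr$. In particular $h\vr(t)$ is the $h$-polynomial of $\Delta(r)$.

If $\Delta$ is pure, then Theorem \ref{main} applies with $m=d$ and gives a bound for every $d\geq3$. To reach the exact bound we use a smaller cone. For cones of Hilbert functions of Stanley-Reisner rings with a fixed number of vertices see \cite{BNV}.

\begin{proposition}\label{simplicialcone}
If $\Delta$ is pure, then $\Hilb(\kk[\Delta],t)=f_{0,0}+\sum_{m=1}^dc_mf_{m,d-m}$ with all $c_m\geq0$.
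\end{proposition}

\begin{proof}
A face of cardinality $j<d$ lies in at least $d-j$ faces of cardinality $j+1$. So $(d-j)f_{j-1}(\Delta)\leq(j+1)f_j(\Delta)$. This says that $g_j=f_{j-1}(\Delta)/\binom dj$ is nondecreasing. Since $g_0=1$, by \eqref{formC} we can take $c_m=g_m-g_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}]
Let $n\geq9$ and $r\geq n^2=(d-2)d+1$. Lemma \ref{early} applies to all series in Proposition \ref{simplicialcone}, since $m=d$ occurs only with $k=0$.

We apply Lemma \ref{last} with $B=2^{n-1}$, and it suffices to check its hypotheses at $r=n^2$. There $N\geq(n-\frac1n)^n$ and $M\leq(17/8)^n$, so $Z>2^{n+1}=4B$. Consider $f_{d-k,k}$. For even $k$, case (a) holds by \eqref{psimplicial}. For $k=1$ we have $m=n$, $r_0=n^2$ and $|p_0|=n$, so (c) holds. For odd $k\geq3$ we have $r_0<n^2$ and $\Lambda\leq(n^2+1)M/2<\tau$, so (b) holds. Lemma \ref{signs} now gives property $(*)$.

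Let $n\geq14$ and $r=n^2-1$. The quotient $\binom n6/n^3$ increases with $n$, and $\binom{14}6=3003>14^3$. So by \eqref{psimplicial}, Lemma \ref{mix} applies to $f=f_{n,1}$ and $g=f_{d-6,6}$. Lemma \ref{realize} provides the required pure complex.
\end{proof}

The $f$-polynomial of $\Delta(r)$ equals $(1+t)^dh\vr(\frac t{1+t})$. For pure complexes we thus obtain a uniform and optimal form of the real-rootedness statement in \cite[Proposition 4.3]{BW}.

\begin{corollary}
For $d\geq15$, the least $R$ such that the $f$-polynomial of $\Delta(r)$ is real rooted for all $r\geq R$ and all pure complexes $\Delta$ of dimension $d-1$ is $R=(d-1)^2$.
\end{corollary}

\end{document}
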